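\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\F{\mathbb F}
\newcommand\T{\mathbb T}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\ip[1]{\langle #1\rangle}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\Tr{Tr}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title{Polynomials with Symplectic Monodromy in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all polynomials over a perfect field of characteristic $2$ whose geometric monodromy group has socle $\Sp_{2m}(q)$, acting on the $q^m(q^m-1)/2$ quadratic forms of minus type. Here $q$ is even, $m\ge2$ and $q^m>4$. Those with two wild branch points form a new family with $m$ parameters. This extends to every rank the classification given by Guralnick, Rosenberg and Zieve for $\SL_2(q)=\Sp_2(q)$.
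\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $2$, and let $f\in k[X]$ be \emph{separable}, meaning that $f'\ne0$. The \emph{geometric monodromy group} of $f$ is the Galois group of $f(X)-t$ over $\bar k(t)$, viewed as a permutation group on the roots. Two polynomials are \emph{$k$-equivalent} if they differ by composition on both sides with linear polynomials in $k[X]$. A branch point of $f$ is \emph{wild} if some ramification index above it is even.

Guralnick and Saxl \cite{GS} listed the primitive groups which are candidates for monodromy groups of polynomials. One entry is $\Sp_{2m}(q)$, with $q$ even, acting on the $q^m(q^m-1)/2$ quadratic forms of minus type which polarize to its alternating form. We call this the \emph{minus action}.

For $m=1$ the corresponding polynomials are known. The first examples were the exceptional polynomials of M\"uller \cite{Mu} and Cohen--Matthews \cite{CM}, and Guralnick and Zieve \cite{GZ} treated all ramification types but one. The last type is the subject of the main theorem of Guralnick, Rosenberg and Zieve \cite[Thm.~1.2]{GRZ}: for $q>2$, an explicit formula gives a bijection from $k\setminus\F_2$ to the $k$-equivalence classes with group $\SL_2(q)$ and at least two wild branch points. This settled the non-affine case in the classification of exceptional polynomials. The affine case over finite fields has since been treated by Fan \cite{Fa} and Li \cite{Li}.

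For $m>1$, Abhyankar \cite{Ab} obtained symplectic generalizations of the M\"uller--Cohen--Matthews polynomials; see also \cite{AI,El}. We know of no earlier classification for $m>1$, and of no earlier example with two wild branch points. This paper supplies both.

Put $\T(X)=X^{q/2}+X^{q/4}+\dots+X$. For $a=(a_1,\dots,a_M)\in k^M$ define
\[
L_a(Y)=\sum_{i=1}^M\bigl(a_i^{q^i}Y^{q^{M+i}}+a_iY^{q^{M-i}}\bigr),\qquad
N_a(Y)=\sum_{i=1}^M\sum_{l=0}^{i-1}\bigl(a_iY^{q^M+q^{M-i}}\bigr)^{q^l},
\]
so that
\begin{equation}\label{LN}
Y^{q^M}L_a(Y)=N_a(Y)^q+N_a(Y).
\end{equation}
Now take $M=m-1$ and $\alpha\in k$. Set $Y=\T(X)+1$ and
\begin{gather}
y=Y^{q^M},\qquad U=1+(1+\alpha)y+L_a(Y),\qquad D=X^{q^M}+N_a(Y),\label{yUD}\\
f_{\alpha,a}(X)=\Bigl(\frac UD\Bigr)^q\Bigl(U+\alpha y+U\cdot\T\Bigl(\frac{\alpha D}{U^2}\Bigr)\Bigr).\label{f}
\end{gather}
For $m=1$ and $\alpha\notin\F_2$, this is a scalar multiple of the polynomial of \cite{GRZ} with parameter $\alpha/(1+\alpha)$.

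\begin{thm}\label{main}
Let $q$ be a power of $2$, and let $m\ge2$ with $q^m>4$. Let $k$ be a field of characteristic $2$, assumed perfect if $q=2$. Then $(\alpha,a)\mapsto f_{\alpha,a}$ is a bijection from the set of $(\alpha,a)\in k\times k^{m-1}$ with $\alpha a_{m-1}\ne0$ to the set of $k$-equivalence classes of separable $f\in k[X]$ such that
\begin{enumerate}
\item the geometric monodromy group of $f$ is $\Sp_{2m}(q)$ in its minus action; and
\item $f$ has at least two wild branch points.
\end{enumerate}
\end{thm}

For instance, $\Sp_6(2)$ gives the polynomials of degree $28$
\[
\bigl(1+a_2Y+a_1Y^2+(1+\alpha)Y^4+a_1^2Y^8+a_2^4Y^{16}\bigr)\bigl((1+a_2Y+a_1Y^2+a_2^2Y^6)^2+\alpha\bigr),
\]
where $Y=X+1$.

We can also drop the ramification hypothesis and allow overgroups. For $a\in k^m$ (so now $M=m$) put
\[
g_a(X)=X^{-q^m}\,\T(N_a(X)),\qquad g_{a,d}(X)=g_a(X^{1/d})^d.
\]
The $g_a$ come from the symplectic additive polynomials studied in \cite{Ab,El}, and we claim no novelty for their construction.

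\begin{thm}\label{all}
Let $q$ and $m$ be as above, and let $k$ be perfect of characteristic $2$. Suppose the geometric monodromy group $G$ of a separable $f\in k[X]$ has a normal subgroup acting as $\Sp_{2m}(q)$ in its minus action. Then $G=\Sp_{2m}(q)$, and $f$ is $k$-equivalent to one of the following:
\begin{enumerate}
\item $f_{\alpha,a}$, where $\alpha\in k$, $a\in k^{m-1}$ and $a_{m-1}\ne0$;
\item $g_{a,d}$, where $d\mid q+1$, $a\in k^m$, $a_m\ne0$ and $\gcd\{i:a_i\ne0\}=1$, and where $a_i=0$ for all even $i$ if $d>1$.
\end{enumerate}
Conversely, each of these is a separable polynomial with group $\Sp_{2m}(q)$ in its minus action. The only $k$-equivalences among them are between $g_{a,d}$ and $g_{\hat a,d}$ with $\hat a_i=a_i\beta^{(q^m+q^{m-i})/d}$ for some $\beta\in k^*$.
\end{thm}

The condition $q^m>4$ omits only $\Sp_4(2)$, whose minus action is the natural action of $S_6$. The polynomials above are indecomposable, since the minus action is primitive. By \cite{FGS} they are not exceptional for $m\ge2$. We do not treat the orthogonal and unitary entries of the list in \cite{GS}.

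The proof in \cite{GRZ} starts from the ramification and identifies the Galois closure as a curve. In higher rank we work instead with the natural module of $G$. Taking the polynomial part of a Laurent series turns invariants of the inertia group at infinity into global invariants, with a small error. These global invariants determine first the ramification, and then the matrix of Frobenius.

Section~\ref{s2} sets up this approximation, and Section~\ref{s3} describes the inertia group at infinity. In Section~\ref{s4} we find the ramification and the monodromy group. Section~\ref{s5} constructs the polynomials from two kinds of Frobenius modules, and Section~\ref{s6} shows that these are the modules which occur. Section~\ref{s7} contains the proofs of the two theorems.

\textbf{Notation.} We write $q=2^r$, $e=rm\ge3$, $R=2^e=q^m$ and $n=R(R-1)/2$. The field $k$ is algebraically closed until the final two proofs. We use Artin--Schreier theory and the theory of the different as in \cite{Se}.

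\section{Polynomial parts}\label{s2}

Let $f$ be a separable polynomial of degree $n$, and put $t=f(x)$ with $x$ transcendental. Let $E$ be the Galois closure of $k(x)/k(t)$, with group $G$. Let $\cO$ be the integral closure of $k[t]$ in $E$, and let $x_\omega$ ($\omega\in\Omega$) be the conjugates of $x$. Fix a place of $E$ over $t=\infty$, with completion $\hat E$ and inertia group $I$. Then $I$ is transitive on $\Omega$. Let $\deg$ be a negative multiple of the valuation on $\hat E$.

Let $\cM$ be a finite-dimensional $kG$-module. A \emph{global section} of $\cM$ is an element of $(\cM\otimes\cO)^G$, and a \emph{local section} is an element of $(\cM\otimes\hat E)^I$. The degree of a section is the largest degree of its coordinates in a $k$-basis. Since $G$ is transitive on the places over $\infty$, a global section of degree at most $0$ has no poles. It is therefore constant, and it is zero if its degree is negative.

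\begin{lemma}\label{split}
Let $\cM=\cM_1/\cM_2$, where $\cM_2\subseteq\cM_1\subseteq k[\Omega]$ are submodules. Every local section $\eta$ of $\cM$ is uniquely $\eta^++\eta^-$ with $\eta^+$ global and $\deg\eta^-<0$. Moreover, $\eta^-$ is the image of a local section $\sum_\omega h(x_\omega)[\omega]$ of $\cM_1$ with $h\in x^{-1}k[[x^{-1}]]$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90, $\eta$ lifts to a local section of $\cM_1$. As $I$ is transitive, the lift is $\sum h_0(x_\omega)[\omega]$ for some $h_0\in k((x^{-1}))$. Write $h_0=h_1+h$ with $h_1\in k[x]$ and $\deg h<0$. In $k[\Omega]/\cM_1$, the image of the global section defined by $h_1$ has negative degree, so it vanishes. Hence $h_1$ and $h$ both define sections of $\cM_1$. Uniqueness is clear.
\end{proof}

\begin{cor}\label{inv}
If $\cM$ is a subquotient of $k[\Omega]$, then $\cM^I=\cM^G$.
\end{cor}

\begin{proof}
If $\eta\in\cM^I$, then $\eta^+$ has degree at most $0$, so it lies in $\cM^G$. Then $\eta^-$ is a constant of negative degree, hence zero.
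\end{proof}

A comparison of $I$ with $G$ in a similar spirit, for affine groups and by a different method, is \cite[Thm.~4.1]{Li}.

The \emph{index} of a finite branch point is the sum of the different exponents of $k(x)/k(t)$ above it. The indices add up to the degree of $f'$. If $J$ is an inertia group over the branch point, the index is a sum over the $J$-orbits on $\Omega$. An orbit of length $\ell$ contributes $\ell-1$ if $\ell$ is odd, and at least $\ell$ otherwise. In particular, the index is at least the number of points moved by the Sylow $2$-subgroup of $J$.

\section{The inertia group at infinity}\label{s3}

Let $V$ be a symplectic space of dimension $2e$ over $\F_2$. The quadratic forms polarizing to $\ip{\,,}$ make up an affine space under $V$. They fall into sets $\Omega^-$ and $\Omega^+$ of sizes $n$ and $n+R$, on which the Arf invariant is $1$ and $0$ respectively. In Sections \ref{s3}, \ref{s4} and \ref{s6} we assume:
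\begin{itemize}
\item[(H)] $G\le\Sp(V)$, the $G$-set $\Omega$ is $\Omega^-$, and $G$ is transitive on $\Omega^+$.
\end{itemize}
Under (H), the integers $q$ and $m$ will be defined before Lemma~\ref{End}.

The trace embeds any group $\Sp_{2m}(q)$ with $q^m=R$ in $\Sp(V)$, identifying its quadratic forms with those on $V$ and preserving types. A transvection $v\mapsto v+c\ip{v,v_0}v_0$ fixes a form $Q$ if and only if $cQ(v_0)=1$. A form of minus type takes each nonzero value $q^{m-1}(q^m+1)$ times. Double counting gives:
\begin{equation}\label{tv}
\text{a transvection in $\Sp_{2m}(q)$ fixes $q^{2m-1}/2$ points of $\Omega$.}
\end{equation}

Put $V_k=V\otimes k$, and let $\Alt$ be the module of alternating forms on $V_k$. We identify the form $\ip{\Theta v,v'}$ with the self-adjoint map $\Theta$. Let $\Lambda\subset\Alt$ consist of the forms whose values on the $e$ hyperbolic pairs of a symplectic basis sum to zero.

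\begin{lemma}\label{mods}
The following are subquotients of $k[\Omega]$:
\begin{enumerate}
\item the span of $\Omega^+\cup\Omega^-$ in the space of functions $V\to k$, via $\sum c_Q[Q]\mapsto\sum c_QQ$;
\item $V_k\cong V_k^*$, via the same map restricted to $\sum c_Q=0$;
\item $\Lambda$, via the map sending an element of the kernel in \emph{(i)} to the form $\sum c_QQ(v)Q(v')$;
\item $\Alt/k\ip{\,,}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i)--(iii) it suffices to show that the only nonzero $\F_2$-valued function of degree at most $2$ on $\Omega^+\cup\Omega^-$ vanishing on $\Omega^-$ is $\mathrm{Arf}+1$. If $h$ were another, the supports of $h$ and $h+\mathrm{Arf}+1$ would partition $\Omega^+$. The density of $\Omega^+$ lies strictly between $1/2$ and $5/8$. But the support of a nonzero function of degree at most $2$ has density $1/4$ or at least $3/8$ \cite[Ch.~15]{MS}, a contradiction. The module in (iv) is dual to $\Lambda$, and $k[\Omega]$ is self-dual.
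\end{proof}

Write $I=P\rtimes C$, with $P$ a $2$-group and $C$ cyclic of odd order. Since $n$ is even, $P\ne1$.

\begin{lemma}
The space $W=V^P$ is Lagrangian, and $P$ is trivial on $V/W$. The group $C$ acts regularly on the nonzero elements of $W^*$. The $P$-orbits on $\Omega$ are the fibers of $Q\mapsto Q|_W$, and they have size $R/2$.
\end{lemma}

\begin{proof}
The space $W_0=V^P\cap(V^P)^\perp$ is nonzero, totally isotropic and $I$-stable. Each $Q\in\Omega$ restricts to a linear form on $W_0$. If $\dim W_0<e$, then both zero and nonzero restrictions occur, contrary to the transitivity of $I$. So $W_0$ is Lagrangian, and $W_0=V^P$. The restrictions are now exactly the nonzero linear forms, so $C$ is transitive on these. The kernel of $I$ on $W\cong(V/W)^*$ is a $2$-group, so $C$ is faithful on $W$. The remaining claims follow.
\end{proof}

Since $|C|$ is odd, $W$ has a $C$-stable Lagrangian complement $W'$. Identify both $W$ and $W'$ with $\F_R$, so that the pairing is $\Tr(\xi\xi')$ and $C=\F_R^*$ acts by $(\zeta,\zeta^{-1})$. There are dual bases $v_l$, $v_l'$ ($l\in\mathbb Z/e$) of $W\otimes k$ and $W'\otimes k$ in which $\xi$ has coordinates $\xi^{2^l}$.

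Let $F$ be the operator on sections which squares coordinates in an $\F_2$-basis. Then $Fv_l=v_{l+1}$ and $Fv'_l=v'_{l+1}$. For a matrix $\Xi$ indexed by $\mathbb Z/e$, put $(F\Xi)_{l+1,l'+1}=\Xi_{ll'}^2$.

We have $\hat E^P=k((s^{-1}))$ with $s^{R-1}=t$. Normalize $\deg s=1$, so that $\deg x=2/R$. Congruences between exponents are modulo $R-1$. There is a unit $\kappa$ modulo $R-1$ such that $s^\nu v_l$ is $C$-invariant exactly when $\nu\equiv\kappa2^l$. Shifting the indices $l$ multiplies $\kappa$ by a power of $2$.

An element $g\in P$ sends $v_l'$ to $v_l'+\sum_{l'}b(g)_{l'l}v_{l'}$, where $b(g)$ is symmetric and fixed by $F$.

\begin{lemma}\label{AS}
There is a symmetric matrix $\Xi$ over $\hat E$ with the following properties.
\begin{enumerate}
\item $g(\Xi)=\Xi+b(g)$ for $g\in P$, and $F\Xi+\Xi=H=\sum_{j\in\cJ}H_js^j$. Here $\cJ$ is a finite nonempty set of odd positive integers, and the $H_j$ are nonzero symmetric matrices over $k$.
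\item Each $H_j$ is supported on one unordered pair of indices $\{l,l'\}$, and $j\equiv\kappa(2^l+2^{l'})$.
\item Put $\tilde v_l=v_l'+\sum_{l'}\Xi_{l'l}v_{l'}$. If $\nu\equiv\kappa2^l$, then $s^\nu v_l$ and $s^{-\nu}\tilde v_l$ are local sections of $V_k$.
\item $\deg\Xi\le j^*/2$, where $j^*=\max\cJ$. The same holds for the off-diagonal parts of $\Xi$ and $H$, with $j^*$ replaced by the largest exponent occurring off the diagonal (or by $0$ if there is none).
\end{enumerate}
\end{lemma}

\begin{proof}
The $F$-fixed symmetric matrices are an $\F_2$-form of the space of symmetric matrices. Artin--Schreier theory, applied to $b$, gives (i) with a unique $H$. By uniqueness, the tensor $\sum H_{ll'}v_l\otimes v_{l'}$ is $C$-invariant. Since $|C|$ is odd, we can choose $\Xi$ with the same invariance. This gives (iii) and the congruence in (ii). As $e\ge3$, the residue of $2^l+2^{l'}$ is nonzero and determines $\{l,l'\}$. Finally, (iv) follows by comparing degrees in $F\Xi=\Xi+H$.
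\end{proof}

Call $j\in\cJ$ \emph{diagonal} if its pair has $l=l'$. Put $\rho(j)=1$ in that case, and $\rho(j)=\gcd(e,l-l')$ otherwise. Thus $\rho(j)\le e/2$ and $e-\rho(j)\ge2$. For $\xi\in\F_R\setminus\F_2$ let
\[
j(\xi)=\max\{j\in\cJ:\xi\notin\F_{2^{\rho(j)}}\}.
\]
Let $S$ be the sum of $j(\xi)$ over the nonzero classes $\xi\in\F_R/\F_2$, and put $\tau=2S/R$.

\begin{lemma}\label{swan}
The numbers $j(\xi)$ are defined, and $f'$ has degree $n-1-S$. The trace from $k((x^{-1}))$ to $k((s^{-1}))$ lowers degrees by at least $\tau$. Moreover, $3j^*/4\le\tau<R-1$ and
\begin{equation}\label{tau}
\tau\ge j(1-2^{\rho(j)-e})\qquad(j\in\cJ).
\end{equation}
\end{lemma}

\begin{proof}
View matrices as bilinear forms on $W'$. We may assume that $x$ corresponds to a form $Q$ with $Q|_W=\Tr$. For $g\in P$ and $\xi\in W'$ we have $Q(g\xi)=Q(\xi)+b(g)(\xi,\xi+1)$. So the characters $g\mapsto b(g)(\xi,\xi+1)$, for $\xi\in\F_R/\F_2$, are the $R/2$ characters of the extension $k((x^{-1}))/k((s^{-1}))$.

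The ramification break of such a character is $\deg H(\xi,\xi+1)$. The coefficient of $s^j$ here is a nonzero multiple of $\xi^{2^l}+\xi^{2^{l'}}$, or of $(\xi^2+\xi)^{2^l}$ if $j$ is diagonal. Hence the break is $j(\xi)$, and the different exponent of the extension is $S+R/2-1$.

This gives the bound on the trace \cite[Ch.~III]{Se}. It also shows that the different exponent of $k(x)/k(t)$ at infinity is $n-1+S$, so Riemann--Hurwitz gives the degree of $f'$. The inequalities follow from $S<n$ and $S\ge(R/2-2^{\rho(j)-1})j$.
\end{proof}

\begin{lemma}\label{neg}
If a local section of $V_k$ has negative degree, then its $W'$-coordinates have degree less than $-\tau$. If a local section of $\Lambda$ has negative degree, then its block $W\to W'$ has degree less than $-\tau$.
\end{lemma}

\begin{proof}
By Lemmas \ref{split} and \ref{mods}, the entries in question are $k$-linear combinations of sums $\sum_Qh(x_Q)Q(v)$ or $\sum_Qh(x_Q)Q(v)Q(v')$, where $v,v'\in W$ and $\deg h<0$. Since $Q|_W$ is constant on $P$-orbits, these sums are combinations of conjugates of the trace of $h$. Apply Lemma~\ref{swan}.
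\end{proof}

\begin{cor}\label{gram}
For $l$ in some subset of $\mathbb Z/e$, let $\nu_l\equiv\kappa2^l$ with $0<\nu_l\le\tau$. Then the global sections $(s^{\nu_l}v_l)^+$ and $(s^{-\nu_l}\tilde v_l)^+$ form mutually orthogonal hyperbolic pairs.
\end{cor}

\begin{proof}
The local sections themselves form such pairs. Their $W$-coordinates have degree at most $\tau$, and their $W'$-coordinates have degree at most $0$. By Lemma~\ref{neg}, passing to global parts changes the pairings by terms of negative degree. The new pairings lie in $k[t]$, so they are unchanged.
\end{proof}

Let $r$ be the greatest common divisor of $e$ and the differences $l-l'$ of the pairs of all $j\in\cJ$. Put $q=2^r$ and $m=e/r$, and let $\F_q\subseteq\F_R$ act by multiplication on $W$ and $W'$.

\begin{lemma}\label{End}
The set $\cJ$ has a diagonal element, $\End_I(V)=\F_q$, and $G$ is transitive on $V\setminus\{0\}$.
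\end{lemma}

\begin{proof}
If no $j$ is diagonal, then $I$ fixes the quadratic form vanishing on $W$ and $W'$. By Corollary~\ref{inv}, so does $G$, contrary to (H).

The $C$-modules $W$ and $W'$ are irreducible and nonisomorphic. So an endomorphism commuting with $C$ is a pair $(\lambda_1,\lambda_2)\in\F_R^2$. It commutes with $P$ exactly when $\lambda_1^{2^{l'}}=\lambda_2^{2^l}$ and $\lambda_1^{2^l}=\lambda_2^{2^{l'}}$ for the pair of every $j$. This means $\lambda_1=\lambda_2\in\F_q$.

The diagonal element shows that $H(\xi,1)\ne0$ for all $\xi\ne0$. Hence $P$ is transitive on the coset of $W$ containing $1\in W'$. So $I$ is transitive on $V\setminus W$, as well as on $W\setminus\{0\}$. Finally, $G$ does not stabilize $W$, because the forms vanishing on $W$ are a proper nonempty subset of $\Omega^+$.
\end{proof}

\section{Ramification and monodromy}\label{s4}

\begin{prop}\label{tri}
One of the following holds.
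\begin{itemize}
\item[(a)] $j^*=1$, $m=1$ and $S=R/2-1$.
\item[(b)] $j^*=(R+1)/d$ is diagonal and $S=(n-1)/d$, for some $d\mid R+1$. If $d=1$, there is no finite branch point. If $d>1$, there is exactly one; its inertia group has order $d$, fixes one point of $\Omega$, and is semiregular on the others.
\item[(c)] $m\ge2$, $j^*=1+q^{m-1}$ and $S=q^{2m-1}/2-1$. Each finite inertia group fixes two nonorthogonal vectors of $V$.
\end{itemize}
In case \emph{(c)}, and in case \emph{(b)} with $d=1$, we can shift indices so that $\kappa=1$.
\end{prop}

The proof is given by the next two lemmas.

\begin{lemma}
If $j^*$ is diagonal, then \emph{(a)} or \emph{(b)} holds.
\end{lemma}

\begin{proof}
Here $S=(R/2-1)j^*$. Since $n-1=(R/2-1)(R+1)$, we have $j^*\le R+1$. If equality holds, we get (b) with $d=1$, and taking the pair of $j^*$ to be $\{0,0\}$ gives $\kappa=1$. So assume $j^*<R$. Then every off-diagonal $j$ satisfies $j\le j^*-2\le\tau$.

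Choose a generator $\gamma$ of $\F_R/\F_2$ with trace zero. Let $\theta_0$ be multiplication by $\gamma$ on $W\oplus W'$. Let $\theta$ multiply both $v_l$ and $\tilde v_l$ by $\gamma^{2^l}$. Then $\theta$ is a local section of $\Lambda$. It differs from $\theta_0$ only in the block $W'\to W$, whose entries are $(\gamma^{2^l}+\gamma^{2^{l'}})\Xi_{l'l}$ and have degree at most $\tau/2$.

Put $\Theta=\theta^+$. By Lemma~\ref{neg}, both $\Theta$ and $F\Theta$ have the following shape. The diagonal blocks agree with $\theta_0$ up to negative degree, the block $W'\to W$ has degree at most $\tau$, and the block $W\to W'$ has degree less than $-\tau$. Conjugate by rescaling $W$ by a scalar of degree slightly more than $\tau$, in an extension of $\hat E$. Both matrices then become $\theta_0$ plus terms of negative degree.

Let $p$ be any noncommutative polynomial over $k$. The characteristic polynomial of $p(\Theta,F\Theta)$ has coefficients in $k[t]$, so by the above it equals that of $p(\theta_0,\theta_0)$.

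Reduce at a finite place with inertia group $J$. The reductions of $\Theta$ and $F\Theta$ commute with $J$. Let $\pi_l$ and $\pi_l'$ be the projections onto their generalized $\gamma^{2^l}$-eigenspaces. These have rank $2$, and so does $\pi_l\pi_l'$, by the statement on characteristic polynomials. Thus their images are isomorphic $J$-modules. The image of $\pi'_{l+1}$ is obtained by applying $F$ to the image of $\pi_l$. So $V_k$ is the direct sum of $e$ Frobenius twists of one two-dimensional $J$-module, which is therefore faithful. The summands are nondegenerate, since $\Theta$ is self-adjoint, so $J$ acts on each through $\SL_2(k)$. Consequently, an involution in $J$ fixes exactly $R$ vectors of $V$, and a nontrivial element of odd order fixes only $0$.

Suppose some $J$ has even order. An involution in $J$ fixes at most $R$ forms, so the index is at least $n-R$. Hence $S\le R-1$, which forces $j^*=1$ and gives (a).

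Otherwise each $J$ has odd order. It then fixes one quadratic form and is semiregular on the others. Each index is at least $2(n-1)/3$, so there is exactly one finite branch point. Put $d=|J|$. If the fixed form lies in $\Omega^-$, then $S=(n-1)/d$, and (b) holds. If not, then $S+1=(R/2)(R-1)/d$. Reducing modulo $R/2-1$ gives $d=R-1$, and (a) holds.
\end{proof}

\begin{lemma}
If $j^*$ is not diagonal, then \emph{(c)} holds, with $\kappa=1$ after a shift.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{min}
S=n-1\quad\text{or}\quad S<R^2/4.
\end{equation}
An involution fixes at most $R^2/4$ points of $\Omega$: use \eqref{tv} for a transvection, and the size of the fixed space otherwise. A nontrivial element of odd order fixes at most $R^2/8+R/4$ points, and $\frac23(n-R^2/8-R/4)=n-R^2/4$. So every index is at least $n-R^2/4$, which proves \eqref{min}.

Let $j_0\in\cJ$ be diagonal. Every $j(\xi)$ is at least $j_0$, and at least $R/4$ of them equal $j^*\ge j_0+2$. Hence
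\begin{equation}\label{j0}
S\ge(R/2-1)j_0+R/2,
\end{equation}
and so $\tau\ge\min(j_0,R/2)$. Let $\mathcal K$ be the set of positive integers congruent to some $\kappa2^l$. It contains $j_0$, it contains an element less than $R/2$, and it is closed under doubling. So there is $\nu\equiv\kappa2^l$ with $0<\nu\le\tau<2\nu$.

By Lemma~\ref{neg}, the section $s^{-\nu}\tilde v_l$ cannot have negative degree. Thus $\deg\Xi_{l'l}\ge\nu$ for some $l'$. Since $2\nu>\tau>j^*/2$, the entry $H_{l'+1,l+1}=\Xi_{l'l}^2+\Xi_{l'+1,l+1}$ has degree $j\ge2\nu$, with $j\in\cJ$. Write $j=2\nu+\mu$, so that $\mu$ is odd and positive. Shift indices so that $l'+1=0$. Then $\kappa\equiv\mu$, and the pair of $j$ is $\{0,b\}$ for some $0\le b<e$.

Put $\rho=\rho(j)$. From \eqref{tau} and $\tau<j-\mu$ we get $j>2^{e-\rho}\mu$, and hence
\[
(2^{e-\rho}-1)\mu<\tau<2\nu.
\]
Also $\tau<R-1\le(2^{e-\rho}-1)(2^\rho+1)$. As $\mu$ is odd, it follows that $\mu<2^\rho$.

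If $b=0$, then $\rho=\mu=1$ and $j\equiv2$. So $j\ge R+1$, and \eqref{j0} with $j_0=j$ contradicts $S<n$. Thus $0<b\le e-\rho$. Now $\nu$ and $2^{b-1}\mu$ are congruent and lie between $0$ and $R-1$, so they are equal. The last display then forces $b=e-\rho$. We conclude that
\[
j=(1+2^{e-\rho})\mu,\qquad S<R\nu=2^{2e-\rho-1}\mu.
\]
In particular $S<n-1$, so $S<R^2/4$.

The least element of $\mathcal K$ is $\mu$. Indeed, the least positive residue of $2^l\mu$ is $2^l\mu$ for $0\le l\le e-\rho$. For $e-\rho<l<e$ it has a binary digit $1$ in position $l$, so it exceeds $\mu$. Therefore $j(\xi)\ge\mu$ for all $\xi$, while $j(\xi)\ge j$ for $\xi\notin\F_{2^\rho}$. Summing these bounds gives
\[
S=(2^{2e-\rho-1}-1)\mu+\epsilon,\qquad0\le\epsilon<\mu.
\]
Together with $S<R^2/4$, this yields $\mu\le2^{\rho-1}$.

If $j^*>j$, then $\epsilon\ge R/2$, which is too large. If some $j'\in\cJ$ has $j'>\mu$ and $\rho\nmid\rho(j')$, then $j(\xi)\ge\mu+2$ for at least $2^{\rho-2}$ classes in $\F_{2^\rho}/\F_2$. This gives $\epsilon\ge2^{\rho-1}\ge\mu$, which is also too large. Hence $j^*=j$, every $j'>\mu$ in $\cJ$ has $\rho\mid\rho(j')$, and $\epsilon=0$.

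Apply Corollary~\ref{gram} with $\nu_l=2^l\mu$ for $0\le l<e-\rho$, and reduce at a finite place. We find that the inertia group $J$ acts trivially on a nondegenerate subspace $V_2\subset V$ of dimension $2(e-\rho)$. The number of forms of either type on $V_2$ is divisible by $2^{e-\rho-1}$. Decomposing forms along $V=V_2\perp V_2^\perp$ shows that the $J$-set $\Omega$ consists of $2^{e-\rho-1}$ copies of one $J$-set. So $2^{e-\rho-1}$ divides every index. It therefore divides $S+1$, and hence $\mu-1$. Since $\mu\le2^{\rho-1}\le2^{e-\rho-1}$, we get $\mu=1$.

Now every $j'>1$ in $\cJ$ is odd and less than $R-1$. So it equals $1+2^l$, with pair $\{0,l\}$ and $\rho\mid l$. Thus $r=\rho$, and (c) follows.
\end{proof}

We next use Hering's theorem (\cite{He}, \cite[App.~1]{Lb}), which depends on the classification of finite simple groups. It says the following. If a linear group is transitive on the nonzero vectors of an $\F_2$-space $V$ of dimension at least $6$, then it normalizes a field $\F\subseteq\End(V)$ such that, with $b=\dim_\F V$, either $b=1$ or the group has a normal subgroup $\SL_b(\F)$, $\Sp_b(\F)$ or (for $b=6$) $G_2(\F)'$, acting naturally.

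\begin{prop}\label{group}
$G=\Sp_{2m}(q)$.
\end{prop}

\begin{proof}
For $\lambda\in\F_q$, the form $\ip{\lambda v,v'}$ is alternating and $I$-invariant. By Corollary~\ref{inv} and Lemma~\ref{mods}(iv), we have $g\lambda g^{-1}=\lambda+c_\lambda(g)$ for a homomorphism $c_\lambda\colon G\to\F_2$ trivial on $I$.

For fixed $g$, the $\lambda$ with $c_\lambda(g)=0$ form a subfield of additive index at most $2$. So $c_\lambda=0$ unless $q=4$, in which case we are in (b) or (c). In case (b), the finite inertia groups have odd order. In case (c), an element $g$ of such a group fixes vectors $v,v'$ with $\ip{v,v'}=1$, and $\ip{\lambda v,v'}=\ip{g\lambda v,gv'}$ gives $c_\lambda(g)=0$. Since the inertia groups generate $G$, we get $c_\lambda=0$ in all cases. Thus $G\le\Sp_{2m}(q)$.

Let $\F$ be the field in Hering's theorem. Since $P=[P,C]$, the group $P$ centralizes $\F$, so $W$ is an $\F$-space. The centralizer of $\F$ in $C$ then has order at least $(R-1)/e>\sqrt R-1$, so it generates the field $\F_R$. Hence $\F$ acts on $W$ through $\F_R$, and so it commutes with $C$. Thus $\F\subseteq\End_I(V)=\F_q$.

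It follows that $b\ne1$. The normal subgroups listed are absolutely irreducible, so $\F=\F_q$ and $b=2m$. The group $\SL_b(q)$ is not symplectic for $b>2$. In the $G_2$ case we would have $G\le G_2(q)$, and the Borel--Tits theorem would put $I$ in a proper parabolic subgroup. Such a subgroup has no element of order $|C|=q^3-1$. So $G=\Sp_{2m}(q)$.
\end{proof}

\section{Construction of the polynomials}\label{s5}

In this section $q$ and $m$ are given, with $q^m>4$. A \emph{Frobenius module} over $k(t)$ is a symplectic space with a $q$-semilinear map $\varphi$ such that $\ip{\varphi v,\varphi v'}=\ip{v,v'}^q$. By Lang's theorem, its fixed vectors over a separable closure form a symplectic $\F_q$-space $V$ of the same dimension, with a Galois action.

The quadratic forms on $V$ correspond to the quadratic forms $Q$ on the module, over an algebraic closure, which polarize to $\ip{\,,}$ and satisfy $Q(\varphi v)=Q(v)^q$. For such a $Q$ we write $[v]=Q(v)^{1/2}$.

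Fix $M\ge1$ and $c_1,\dots,c_M\in k$ with $c_M\ne0$. Our modules have a subspace $\Sigma$ with symplectic basis $A_i,B_i$ ($0\le i<M$), and a vector $z\perp\Sigma$. With $A=A_0$ and $B_M=0$, we require
\begin{equation}\label{chain}
\begin{gathered}
\varphi A_{i-1}=A_i,\qquad\varphi B_{i-1}=B_i+c_iA\qquad(1\le i\le M),\\
z=B_0+\lambda A+\textstyle\sum_{i=1}^Mc_iA_i .
\end{gathered}
\end{equation}
The last equation defines $A_M$. There are two types.

\emph{Type I.} Here $M=m$, $z=0$ and $\lambda=t$, and the module is $\Sigma$.

\emph{Type II.} Here $M=m-1$ and $\lambda\in k$. For some $\delta\in k$, write $t=w+\delta^{q+1}/w$. Over $k(w)$, the plane $\Sigma^\perp$ has a basis $u_1,u_2$ with $\ip{u_1,u_2}=1$ and
\begin{equation}\label{plane}
z=u_1+\delta u_2,\qquad\varphi u_1=w(u_2+A),\qquad\varphi u_2=w^{-1}(u_1+\delta A).
\end{equation}
If $\delta\ne0$, the module descends to $k(t)$ by letting the involution of $k(w)/k(t)$ interchange $u_1$ and $\delta u_2$.

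One checks on the basis that these formulas define Frobenius modules. In type II, for $\mu\in k^*$, we may replace $A_i,B_i,u_1,u_2$ by $\mu^{-q^i}A_i$, $\mu^{q^i}B_i$, $\mu u_1$, $\mu^{-1}u_2$. This multiplies $\lambda$ and $\delta$ by $\mu^2$, multiplies $w$ and $t$ by $\mu^{q+1}$, and rescales the $c_i$. So if $\lambda\ne\delta$, we can \emph{normalize} to $\lambda+\delta=1$.

\begin{prop}\label{construct}
Put $a_i=c_i^{1/q^i}$. In type I let $h=g_{(a_1^2,\dots,a_m^2)}$, and in normalized type II let $h=f_{\alpha,a}$ with $\alpha=\delta$. Then $h$ is a separable polynomial of degree $n$ satisfying \emph{(H)}, and the roots of $h(X)-t$ are isomorphic, as a Galois set, to the forms of minus type on $V$. In type II we have
\begin{equation}\label{ode}
Uh'=a_Mh.
\end{equation}
\end{prop}

\begin{proof}
Let $Q$ be a form on $V$, and put $y=[A]$ and $Y=y^{1/q^M}$. By \eqref{chain} we have $[A_i]=y^{q^i}$ and $[B_{i-1}]^q=[B_i]+c_iy$. So $Y$ determines $Q|_\Sigma$. Since $\ip{A_M,z}=0$, we also get
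\begin{equation}\label{z}
[z]=\lambda y+\lambda^{1/2}+L_a(Y).
\end{equation}
We will attach to $Q$ some $\varepsilon\in\F_2$ and a root $X$ of $h_\varepsilon(X)=t$. Here $h_1=h$, and $h_0$ is a rational function of degree $n+R$.

In type I, multiply \eqref{z} by $y$ and use \eqref{LN}. This gives $t^{1/2}y=\T(N_a(Y))+\varepsilon+1$ for some $\varepsilon\in\F_2$. So $X=Y^2$ works, with $h_0=h+X^{-R}$. Plainly $h$ is a polynomial of degree $n$, and $h_0'=h'=a_m^2$. Also $X$ determines $Q$.

In type II, put $p_i=[u_i]$, $U=p_1+\alpha p_2$ and $D=p_1p_2$. By \eqref{z} and \eqref{plane} we have $U=1+(1+\alpha)y+L_a(Y)$ and
\begin{equation}\label{p}
p_1^q=w(p_2+y),\qquad p_2^q=w^{-1}(p_1+\alpha y).
\end{equation}
Multiplying these equations gives
\begin{equation}\label{D}
D^q=(p_2+y)(p_1+\alpha y)=D+yU+\alpha y^2 .
\end{equation}
Define $X$ by $X^{q^M}=D+N_a(Y)$. By \eqref{LN} and \eqref{D} we have $X^q+X=Y^2+Y$, so $Y=\T(X)+\varepsilon$ with $\varepsilon\in\F_2$. Thus $y$, $U$ and $D$ are given by \eqref{yUD} for this $Y$. If $X$ were in $k$, then \eqref{p} would force $p_1=p_2=y=0$, whereas $y=0$ implies $U=1$. So $X$ is transcendental over $k$.

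Next, \eqref{p} and \eqref{D} give
\begin{align*}
tD^q&=p_1^{q+1}+(\alpha p_2)^{q+1}+\alpha yU^q\\
&=U^{q+1}\bigl(1+\T(\alpha D/U^2)\bigr)+\alpha yU^q.
\end{align*}
For the second line, put $\xi=p_1/U$. Then $\xi^2+\xi=\alpha D/U^2$ and $\xi^{q+1}+(\xi+1)^{q+1}=1+\T(\xi^2+\xi)$. So $t=h_\varepsilon(X)$, where $h_\varepsilon$ is the expression \eqref{f} formed with $Y=\T(X)+\varepsilon$.

The element $X$ determines $Q|_\Sigma$, $U$ and $D$. If $\alpha=0$, it therefore determines $p_1$ and $p_2$. If $\alpha\ne0$, it determines the set $\{p_1,\alpha p_2\}$, and interchanging these two elements would replace $w$ by $\alpha^{q+1}/w$ in \eqref{p}. So again $X$ determines $Q$.

We now find the poles of $h_\varepsilon$. As polynomials in $X$, the degrees of $U$ and $D$ are $q^{2M+1}/2$ and $q^M(q^M+1)/2$. So $h_\varepsilon$ has a pole of order $n$ at infinity. Finite poles can occur only at zeros of $D$.

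Consider a zero of $D$ with $y\ne0$. If $\alpha=0$, then $U/D$ is regular there by \eqref{D}, and hence so is $h_\varepsilon=U(U/D)^q$. If $\alpha\ne0$, define $p_1,p_2$ by $p_1+\alpha p_2=U$ and $p_1p_2=D$, and define $w$ by \eqref{p}. Then $h_\varepsilon=w+\alpha^{q+1}/w$. One of $p_1,p_2$ vanishes at a place over our point, and by \eqref{D} the other does not. So one of the equations \eqref{p} shows that $w$ is a unit there, and $h_\varepsilon$ is regular.

At a zero of $y$ we have $U=1$ and $D=X^{q^M}$. So $y$ and $D$ have a common zero only if $\varepsilon=0$, namely at $X=0$. There $D$ vanishes to order $q^M$, and $h_0$ has a pole of order $R$. Thus $h_1$ is a polynomial of degree $n$, and $h_0$ has degree $n+R$. From $y'=0$, $U'=a_M$ and $D'=a_My$ we obtain \eqref{ode} for both functions, so both are separable.

In either type, $Q\mapsto(\varepsilon,X)$ is a Galois-equivariant injection of the $R^2$ forms into the union of two Galois orbits, of sizes $n$ and $n+R$. It is therefore a bijection. These orbits must correspond to $\Omega^-$ and $\Omega^+$. Since $\Sp(V)$ is faithful on $\Omega^-$, condition (H) follows.
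\end{proof}

\section{Identification of the Frobenius module}\label{s6}

\begin{prop}\label{ident}
Assume \emph{(H)}. In case \emph{(b)} with $d=1$, the polynomial $f$ is equivalent to some $g_a$ with $a_m\ne0$ and $\gcd\{i:a_i\ne0\}=1$. In case \emph{(c)}, it is equivalent to some $f_{\alpha,a}$ with $a_{m-1}\ne0$, and we can take $\alpha=0$ if no finite branch point is wild.
\end{prop}

\begin{proof}
Let $V_0=V\otimes_{\F_q}k$, the summand of $V_k$ spanned by the $v_l$ and $v_l'$ with $r\mid l$. Then $(V_0\otimes E)^G$ is a Frobenius module under $\varphi=F^r$. By Proposition~\ref{construct}, it suffices to show that this module has type I or normalized type II after a linear change of $t$.

We have $\kappa=1$ and $j^*=1+q^M$, where $M=m$ in case (b) and $M=m-1$ in case (c). By Lemma~\ref{AS}(ii), the elements of $\cJ$ are among $1$, with pair $\{-1,-1\}$, and $1+q^i$ for $1\le i\le M$, with pair $\{0,ri\}$. Let $c_i$ be the coefficient of $s^{1+q^i}$ in $H_{0,ri}$. Then $c_M\ne0$, and in case (b) the definition of $r$ gives $\gcd\{i:c_i\ne0\}=1$.

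\emph{Step 1: the relations \eqref{chain}.} For $0\le i\le M$ put
\[
A_i=(s^{q^i}v_{ri})^+,\qquad B_i=(s^{-q^i}\tilde v_{ri})^+ .
\]
Then $B_M=0$, since $\deg\Xi<q^M$. As $\tau>q^M/2$, Corollary~\ref{gram} shows that the $A_i,B_i$ with $i<M$ are a symplectic basis of their span $\Sigma$.

We have $F^r\Xi+\Xi=H+FH+\dots+F^{r-1}H$. For $1\le i\le M$, column $ri$ of this matrix contains the term $c_is^{1+q^i}$ in row $0$. By the description of $\cJ$, all other terms in that column have degree less than $q^i$. So the global section $\varphi B_{i-1}+B_i+c_iA$ has negative degree, and it vanishes. Likewise $\varphi A_{i-1}=A_i$.

Applying $\varphi$ to the pairings on $\Sigma$ gives $\ip{A_M,A}=1/c_M$, and also $\ip{A_M,A_i}=0$ and $\ip{A_M,B_i}=c_i/c_M$ for $0<i<M$. Put $\lambda=c_M\ip{A_M,B_0}\in k[t]$. Then the vector $z$ defined by \eqref{chain} is orthogonal to $\Sigma$.

In case (b), $\Sigma$ is the whole module, so $z=0$. Also $A_M$ equals $tsv_0$ up to negative degree, so $\lambda$ is linear in $t$. Replacing $t$ by $\lambda$ gives type I.

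From now on assume (c). Here $\deg\lambda\le q^M+j^*/2<R-1$, so $\lambda\in k$.

\emph{Step 2: the plane $\Sigma^\perp$.} For $v\in\Sigma^\perp$, the vector $\varphi v$ is orthogonal to $A_0,\dots,A_M$ and to $B_1,\dots,B_{M-1}$. So $\ip{\varphi v,z}=\ip{\varphi v,B_0}$, and
\[
\psi v=\varphi v+\ip{\varphi v,z}A
\]
makes $\Sigma^\perp$ a Frobenius module of dimension $2$.

Up to negative degree, $\varphi z$ is the sum of $c_M^qtsv_0$ and a $k$-linear combination of the $A_i$ and $B_i$. Hence $t_1=\ip{z,\varphi z}=\ip{B_0,\varphi z}$ is linear in $t$, with leading coefficient $c_M^q$. So the terms $tsv_0$ cancel in $z_1=\psi z=\varphi z+t_1A$.

By Lemma~\ref{neg}, the $W$- and $W'$-coordinates of $z_1$ have degrees less than $R-1$ and $R-1-\tau$ respectively. Those of $z$ have degrees at most $q^M$ and $0$. Since $q\tau>q^M$, it follows that $\deg\ip{z,\varphi z_1}<q(R-1)$.

Replace $t$ by $t_1$. Then $\ip{z,z_1}=t$ and $\ip{z_1,\psi z_1}=t^q$. So $\psi z_1=\Delta z_1+t^{q-1}z$, where $\Delta=\ip{z,\varphi z_1}/t$ has degree at most $q-2$ in $t$. Let $V'$ be the space of $\psi$-fixed vectors. The map $v\mapsto\ip{z,v}$ identifies $V'$ with the set of roots of
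\begin{equation}\label{add}
Z^{q^2}+\Delta Z^q+t^{q-1}Z .
\end{equation}
Substitute $Z=t^{1/(q+1)}Z_1$ and apply Hensel's lemma. We find that the splitting field at infinity is $k((t^{-1/(q+1)}))$, and that the nonzero roots have degree $1/(q+1)$ in $t$.

\emph{Step 3: the finite places.} Where $t\ne0$, the reductions of $\Sigma$, $z$ and $z_1$ span $V_0$, so the inertia group is trivial. At a place over $t=0$, the inertia group $J$ fixes the reduction of $\Sigma$ pointwise. So it acts faithfully on the orthogonal plane, through $\SL_2(k)$.

Suppose $|J|$ is even. Its normal Sylow $2$-subgroup consists of transvections with a common center, and no two of these fix the same form. Since the index is less than $n$, this subgroup has order $2$. It is then central in $J$, so $|J|=2$. By \eqref{tv}, the index $n-1-S$ equals the number of points moved by $J$. Therefore the ramification break is $1$. The completion of $E$ is then obtained from $k((t))$ by adjoining $w$ with $w+\delta^{q+1}/w=t$, for some $\delta\in k^*$. If instead $|J|$ is odd, put $\delta=0$ and $w=t$.

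Let $\hat\cO$ be the completion of $\cO$ at any finite place. The orthogonal complement of $\Sigma$ in $V_0\otimes\hat\cO$ is a unimodular $\psi$-stable lattice containing $z$. By Lang's theorem and Hensel's lemma, it has a $\psi$-fixed basis. So all roots of \eqref{add} lie in $\hat\cO$.

\emph{Step 4: the relations \eqref{plane}.} By Steps 2 and 3, the splitting field of \eqref{add} over $k(w)$ is unramified outside $w=0,\infty$, and tame at both points. It is therefore a Kummer extension, and by Step 2 it is $k(\sigma)$ with $\sigma^{q+1}=w$. The roots are Laurent polynomials in $\sigma$ with exponents between $-1$ and $1$.

The Galois group is a cyclic subgroup of order $q+1$ in $\SL(V')$. So $V'\otimes_{\F_q}k$ has an eigenbasis $u_+,u_-$ which is interchanged by $\psi$, with $\ip{u_+,u_-}=1$. The coordinates of $z$ in this basis are linear combinations of the roots, and they are eigenvectors for mutually inverse characters. After possibly interchanging $u_\pm$, we thus have $z=\mu\sigma u_++\mu'\sigma^{-1}u_-$ with $\mu,\mu'\in k$.

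The equation $t=\ip{z,\psi z}$ gives $\mu^{q+1}=1$ and $\mu'^{\,q+1}=\delta^{q+1}$. Replace $u_\pm$ by $\mu^{\pm1}u_\pm$, and $\delta$ by $\mu\mu'$. Then $u_1=\sigma u_+$ and $u_2=\sigma^{-1}u_-$ are defined over $k(w)$, and
\[
z=u_1+\delta u_2,\qquad\psi u_1=wu_2,\qquad\psi u_2=u_1/w .
\]
This gives \eqref{plane}. If $\delta\ne0$, the involution of $k(w)$ fixes $z$ and $z_1$, so it interchanges $u_1$ and $\delta u_2$. The module therefore has type II.

Finally, suppose $\lambda=\delta$. Then the form vanishing on $u_1$, $u_2$ and the $A_i,B_i$ with $i<M$ also vanishes on $A_M$. It is thus compatible with $\varphi$, and it is Galois invariant, contrary to (H). So $\lambda\ne\delta$, and we can normalize.
\end{proof}

\section{Existence and uniqueness}\label{s7}

Let $m\ge2$ and $q^m>4$. The group $\Sp_{2m}(q)$ is simple, and its point stabilizer in the minus action is maximal, hence self-normalizing. Its normalizer in $\mathrm{Sym}(\Omega)$ is its extension by field automorphisms, which lies in $\Sp(V)$. (The graph automorphism of $\Sp_4(q)$ does not preserve the class of the stabilizer.)

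\begin{lemma}\label{fgroup}
If $a_{m-1}\ne0$, then $f_{\alpha,a}$ has group $\Sp_{2m}(q)$ and belongs to case \emph{(c)}.
\end{lemma}

\begin{proof}
By Proposition~\ref{construct}, (H) holds, and \eqref{ode} gives $S=2^{2e-r-1}-1$. In cases (a) and (b), $S$ is $R/2-1$ times a divisor of $R+1$. But $2^{e-1}-1$ divides $2^{2e-r-1}-1$ only if $r=1$, and then the quotient $R/2+1$ does not divide $R+1$. So (c) holds. The value of $S$ shows that the field in Proposition~\ref{group} is $\F_q$.
\end{proof}

\begin{lemma}\label{rigid}
Let $a_{m-1}\hat a_{m-1}\ne0$, and suppose that $f_{\hat\alpha,\hat a}(\beta X+\gamma)=\beta_1f_{\alpha,a}(X)+\gamma_1$ with $\beta\beta_1\ne0$. Then $(\hat\alpha,\hat a)=(\alpha,a)$, $\beta=\beta_1=1$ and $\gamma=\gamma_1=0$.
\end{lemma}

\begin{proof}
Put $f=f_{\alpha,a}$, and use the notation of Section~\ref{s3} with $\kappa=1$. We claim that the global sections of $V_k$ of degree at most $2^{e-r-1}$ form a space of dimension at most $2(e-r)$.

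Write such a section as $\sum_{0\le l<e}(\xi_lv_l+\xi_l'\tilde v_l)$, with $\xi_l\in s^{2^l}k((t^{-1}))$ and $\xi'_l\in s^{-2^l}k((t^{-1}))$. The degree bound forces $\deg\xi_l'\le-2^l$. Since $\deg\Xi\le(1+2^{e-r})/2$, it then forces $\deg\xi_l\le2^{e-r-1}$. So, up to negative degree, the section is a $k$-linear combination of the $s^{2^l}v_l$ and $s^{-2^l}\tilde v_l$ with $l<e-r$. This proves the claim.

In the type II module for $f$, the relations \eqref{chain} give a $k$-linear combination $A_*$ of the $B_i$ with $\varphi^MA_*=A$. Then $[A_*]=Y$. For $v\in V$, the pairing $\ip{A_*,v}$ is a sum of differences of conjugates of $Y=\T(x)+1$. So $A_*$ is a global section, with $0<\deg A_*\le q/R$. The sections $F^iA_*$ with $0\le i<2(e-r)$ have distinct degrees, all at most $2^{e-r-1}$. By the claim, $A_*$ is, up to a scalar, the unique nonzero global section of least degree.

The same applies to the module for $f_{\hat\alpha,\hat a}$. By the description of the normalizer, that module gives the same $V$ and the same identification of the roots with $\Omega^-$. Hence $\hat A=\mu A$ for some $\mu\in k^*$, and $\hat y=\mu y$ as functions of $x$.

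Since $c_M\ip{A,\varphi^MA}=1$, we have $\hat c_M=\mu^{-1-q^M}c_M$. By \eqref{ode}, the only finite branch point of either polynomial is $0$. So $\gamma_1=0$, and $\hat U$ is proportional to $U$. Comparing the leading terms $\hat c_M\hat y^{q^M}$ and $c_My^{q^M}$ gives $\hat U=U/\mu$. But $U=\hat U=1$ at the zeros of $y$, so $\mu=1$.

Thus $\hat Y=Y$ and $\hat U=U$, and the parameters agree. Also $\T(\beta X+\gamma)=\T(X)$, so $\beta=1$, and then $\beta_1=1$. Now $x\mapsto x+\gamma$ is an automorphism of $k(x)/k(t)$. It is trivial because the point stabilizer is self-normalizing.
\end{proof}

We also need three facts about $g_a$, where $a_m\ne0$. Its terms have exponents $2^l(R+R/q^i)-R$ with $0\le l<ri$ and $a_i\ne0$. From this one reads off the following.
\begin{itemize}
\item[(G1)] All terms but the leading one have exponent less than $n-R/2$. So in $g_a(\beta X+\gamma)$, the ratio of the coefficients of $X^{n-R/2}$ and $X^n$ is $(\gamma/\beta)^{R/2}$.
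\item[(G2)] The coefficients of $X^{R/q^i}$ and $X^{R+2}$ in $g_a$ are $a_i$ and $a_m^2$. So $a$ is a rational function of the ratios of the coefficients of $g_a$.
\item[(G3)] $g_a(\beta X)=\beta^{-R}g_{\hat a}(X)$, where $\hat a_i=a_i\beta^{R+R/q^i}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{all}]
First let $k$ be algebraically closed. The description of the normalizer shows that $f$ satisfies (H). By Proposition~\ref{group}, $G$ is a simple symplectic group, so it equals the given normal subgroup. In particular, the $q$ and $m$ of Section~\ref{s3} are the given ones, and case (a) does not occur. Proposition~\ref{ident} handles case (c), and case (b) with $d=1$.

In case (b) with $d>1$, we may assume that $f=Xg(X)^d$. The polynomial $\tilde f=Xg(X^d)$ arises from $f$ by the base change $k(t^{1/d})/k(t)$. It has no finite branch point, by Abhyankar's lemma. Its group is $G$, since $G$ is simple. So $\tilde f$ is equivalent to some $g_a$ with $\gcd\{i:a_i\ne0\}=1$.

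All exponents of $\tilde f$ are $1$ modulo $d$, while $n-R/2$ is not. By (G1) and (G3), we may therefore take $\tilde f$ to be a scalar multiple of $g_a$. By (G2) and $R\equiv-1\pmod d$, we get $q^i\equiv-1\pmod d$ whenever $a_i\ne0$. These $i$ have greatest common divisor $1$, so they are all odd and $d\mid q+1$. Thus $f$ is equivalent to a polynomial in (ii).

For the converse, Lemma~\ref{fgroup} deals with (i). By Propositions \ref{construct} and \ref{group}, the group of $g_a$ is $\Sp_{2m/b}(q^b)$ for some $b$. By Proposition~\ref{ident}, $g_a$ is equivalent to a member of the corresponding family for $q^b$. Such a member is a $g_{\hat a}$ with $\hat a_i=0$ for $b\nmid i$. By (G1)--(G3), equivalence preserves the set $\{i:a_i\ne0\}$, so $b=1$.

For $d>1$, the conditions in (ii) make all exponents of $g_a$ congruent to $1$ modulo $d$. So $g_{a,d}$ is a separable polynomial. Its group contains that of $g_a$ as a normal subgroup, and so equals it by the first paragraph.

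The value of $S$ separates (i) from (ii), and it determines $d$. Lemma~\ref{rigid} rules out equivalences within (i). An equivalence within (ii) must fix $0$ in both source and target. For $d=1$ this follows from (G1). For $d>1$ it holds because $0$ is the unique unramified point over the unique finite branch point. Now (G2) and (G3) give exactly the stated equivalences.

Finally, let $k$ be perfect. Suppose $f\in k[X]$ is $\bar k$-equivalent to $f_{\alpha,a}$. By Lemma~\ref{rigid}, the parameters and the linear maps are Galois invariant, so they are defined over $k$.

Suppose instead that $f$ is $\bar k$-equivalent to $g_{a,d}$. The point corresponding to $0$ is $k$-rational, by the characterizations just given. After translations over $k$, and by (G3), we may assume that $f$ is a scalar multiple of $g_{a,d}$. Since $d$ is odd, the ratios of the coefficients of $g_a$ lie in $k$. So $a\in k^m$ by (G2), and the scalar lies in $k$ as well.
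\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Infinity is always a wild branch point, since $n$ is even. The $g_{a,d}$ have no other. Neither does $f_{0,a}=U(U/D)^q$: here $D$ divides the squarefree polynomial $U$ by \eqref{D}, so all root multiplicities are odd. If $\alpha\ne0$, then the finite branch point of $f_{\alpha,a}$ is wild, by Proposition~\ref{ident} and Lemma~\ref{rigid}. So for perfect $k$ the result follows from Theorem~\ref{all}.

Now let $k$ be arbitrary and $q\ge4$, and let $f\in k[X]$ satisfy (i) and (ii). Over the perfect closure of $k$ we have $f=\beta_1f_{\alpha,a}(\beta X+\gamma)+\gamma_1$. It remains to show that all these constants lie in $k$.

By \eqref{ode}, division of $f$ by the nonconstant polynomial $f'$ has remainder $\gamma_1$ and quotient $U(\beta X+\gamma)/(a_M\beta)$. So both are defined over $k$. The coefficient of $X^2$ in the quotient is $\beta$, so $\beta\in k$. The other coefficients then show that $a_i/a_M$, $(1+\alpha)/a_M$ and $a_M^{q^M-1}$ lie in $k$. Since $a_M$ is purely inseparable over $k$ and $q^M-1$ is odd, we get $a_M\in k$. Hence $\alpha$ and all the $a_i$ lie in $k$, and the leading coefficient of $f$ gives $\beta_1\in k$. Lastly, $\gamma$ is a simple root of $U(X)-U(\gamma)\in k[X]$, so $\gamma\in k$.
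\end{proof}

\end{document}
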